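# Adiabatic Interactions of Vector Solitons at Finite Cross-modulation – The Toda–Rotor Chain and Its Validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study trains of $N$ weakly interacting solitons of the Manakov system with a cross-modulation $\alpha>-1$ that need not be small. We prove, with error bounds, that adiabatic trains follow a complex Toda chain coupled to a chain of polarization rotors. The coupling constant $\gamma(\alpha)$ is found explicitly. As $\alpha\to0$ we recover the generalized complex Toda chain with uniformly rotating polarizations, after two corrections of leading order. For every fixed $\alpha\neq0$ the rotation is in general not uniform, and the chain is not meromorphically integrable.

## 1. Introduction

The system

$$
\begin{aligned}
i\partial_tu_1+\tfrac12\partial_x^2u_1+\big[(1-\alpha)|u_1|^2+(1+\alpha)|u_2|^2\big]u_1&=0,\\
i\partial_tu_2+\tfrac12\partial_x^2u_2+\big[(1+\alpha)|u_1|^2+(1-\alpha)|u_2|^2\big]u_2&=0
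\end{aligned}\tag{1}
$$

describes pulses in birefringent fibers and in two-component condensates. At $\alpha=0$ it is the Manakov model [1], and at $\alpha=-1$ it splits into two scalar equations. The other cases are not integrable [2].

The adiabatic theory of soliton interactions goes back to Karpman and Solov'ev [3]. It leads to the complex Toda chain for scalar trains [4] and to a generalized complex Toda chain (GCTC) for Manakov trains [5, 7]. Gerdjikov, Todorov and Kyuldjiev [6] extended the GCTC to (1) with $\alpha$ as small as the soliton velocities. They predicted that the polarization phases $\beta_k$ are linear in time. For two solitons and general cross-phase modulation, reduced equations were obtained by Yang [8]. These derivations are formal and are supported by simulations.

The closest rigorous results concern two solitons. Holmer and Lin [9] treated even or odd pairs of the scalar equation, and pointed to the removal of the symmetry as a difficulty. Moutinho [10] treated slow collisions of scalar solitons of equal mass. Martel and Nguyen [11] constructed special two-soliton solutions of (1) with one soliton in each component.

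Our goal is a proved model for any $N$ and any $\alpha>-1$, with no symmetry assumption. With polarization vectors $\vec n_k=(\cos\theta_ke^{i\beta_k},\sin\theta_ke^{-i\beta_k})^T$, the model is the *Toda–rotor chain*

$$
\ddot q_k=16\nu_0^2\,(g_k-g_{k-1}),\qquad 
\ddot\beta_k=16\nu_0^2\,\gamma(\alpha)\,\mathrm{Im}\,(\hat g_k-\hat g_{k-1}).\tag{2}
$$

Here $g_k=(\vec n_{k+1}^\dagger\vec n_k)e^{q_{k+1}-q_k}$ and $\hat g_k=(\vec n_{k+1}^\dagger\sigma_3\vec n_k)e^{q_{k+1}-q_k}$, with $\sigma_3=\mathrm{diag}(1,-1)$. Both vanish for $k=0,N$. The constant is given by $\gamma(0)=0$ and

$$
\frac1{\gamma(\alpha)}=4\sum_{n=1,3,5,\dots}\frac{2n+1}{n(n+1)\,[\,n(n+1)-2+4\alpha\,]}.\tag{3}
$$

For solitons with velocities of order $\varepsilon$, the error is $O(\varepsilon|\ln\varepsilon|)$ on the interaction time $1/\varepsilon$. For separating trains the approximation lasts until $t=\varepsilon^{-1-c}$, for some $c>0$.

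Section 2 fixes the setting. Section 3 proves the approximation theorem and deduces (2). Section 4 treats the asymptotic regimes and non-integrability. Section 5 compares the results with [6].

## 2. Setting of the Problem. Adiabatic Trains

Let $\langle f,g\rangle=2\,\mathrm{Re}\int f^\dagger g\,dx$, let $\|\cdot\|$ be the $H^1$ norm, and let $\Pi_j$ project on the $j$-th component. Write $F(u)$ for the cubic term of (1). Then (1) reads $i\dot u=H'(u)=-\frac12u_{xx}-F(u)$, where

$$
H=\int\big(\tfrac12|u_x|^2-G(u)\big)dx,\qquad G=\tfrac12(|u_1|^2+|u_2|^2)^2-\tfrac\alpha2(|u_1|^2-|u_2|^2)^2 .
$$

The equation is globally well posed in $H^1$ and conserves $H$ and the masses $\int|u_j|^2$.

A soliton profile is a real even solution of

$$
-\tfrac12U''+\sum_j\omega_j\Pi_jU=F(U),\qquad \int U_j^2\,dx=m_j .\tag{4}
$$

We write $|m|=m_1+m_2=4\nu$ and $s=m_1-m_2=4\nu\cos2\theta$, with $0<\theta<\pi/2$. Whenever $\alpha\cos2\theta=0$, a solution is

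$$
U^0=2\nu\,\mathrm{sech}(2\nu x)\,(\cos\theta,\sin\theta)^T,\qquad \omega_1=\omega_2=2\nu^2 .\tag{5}
$$

Appendix A extends (5) smoothly to an open neighborhood $\mathcal O$ of the set $\{(\alpha,m):\alpha>-1,\ \alpha\cos2\theta=0\}$. The moving soliton with parameters $p=(\xi,\varphi_1,\varphi_2,m_1,m_2,v)$ is

$$
R(p)_j=e^{i(\varphi_j+v(x-\xi))}U_j(x-\xi).
$$

We write $\partial_c$ for the derivative in any of the six parameters. The index $a$ is reserved for $\xi,\varphi_1,\varphi_2$.

Put $\lambda_j=\sqrt{2\omega_j}$ and $\lambda_-=\min_j\lambda_j$. The following hold locally uniformly on $\mathcal O$.

**(P1)** We have $\lambda_j<2\lambda_-$, $|U|+|U'|\lesssim e^{-\lambda_-|x|}$ and $|\partial_mU|\lesssim(1+|x|)e^{-\lambda_-|x|}$. The second derivatives $\partial_c\partial_{c'}R$ are bounded in $L^2$ for bounded $v$.

**(P2)** We have $U_j=A_je^{-\lambda_j|x|}+O(e^{-3\lambda_-|x|})$, where $A_j=\lambda_j^{-1}\int e^{\lambda_jy}F_j(U)\,dy$.

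**(P3)** At $\xi=\varphi_j=v=0$, for some $c_0>0$,

$$
\Big\langle \big(H''(U)+\sum_j\omega_j\Pi_j\big)w,w\Big\rangle\ge c_0\|w\|^2-c_0^{-1}\sum_c\langle w,i\partial_cR\rangle^2 .
$$

We compare (1) with the following chain, in which $m_k,\varphi_k\in\mathbb R^2$:

$$
\begin{aligned}
\dot\xi_k&=v_k,& M_k\dot v_k&=\sum_j\kappa_j\,\mathrm{Re}\,(z_{j,k}-z_{j,k-1}),\\
\dot\varphi_k&=\Omega_k+B_k(m_k-m_k^0),&\dot m_{j,k}&=\mathrm{Im}\,(z_{j,k-1}-z_{j,k}).
\end{aligned}\tag{6}
$$

Here $z_{j,0}=z_{j,N}=0$ and

$$
z_{j,k}=2\kappa_jA_{j,k}A_{j,k+1}\,e^{-\kappa_j(\xi_{k+1}-\xi_k)+i(\varphi_{j,k+1}-\varphi_{j,k})}.
$$

With $V=-\sum_{j,k}\mathrm{Re}\,z_{j,k}$, the right column of (6) says $M_k\dot v_k=-\partial_{\xi_k}V$ and $\dot m_{j,k}=\partial_{\varphi_{j,k}}V$. For $N=2$ these are equations of the type found formally in [8].

Fix $N$, a constant $K\geq1$ and a compact set $\mathcal K\subset\mathcal O$. Let $\varepsilon$ be small, and put $L=\ln(1/\varepsilon)$, $\tau=\varepsilon t$ and $\kappa=\min_j\kappa_j$. We make three assumptions.

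**(A1)** We have $(\alpha,m^0_k)\in\mathcal K$, $|\omega(m_k^0)-\Omega_k|\le K\varepsilon^2$, and

$$
|\lambda_j(m_k^0)-\kappa_j|+|A_j(m_k^0)-A_{j,k}|+\big||m_k^0|-M_k\big|+|\partial_m\omega(m_k^0)-B_k|\le K\varepsilon .
$$

Only the first term in this sum restricts the train. It says that the frequencies of the solitons agree to order $\varepsilon$. The other terms leave us some freedom in choosing the coefficients.

**(A2)** $\tilde p(t)$ solves (6) on $[0,t_*]$ with $\tilde m_k(0)=m_k^0$. For $\sigma=0$ or $\sigma=1/K$ it satisfies

$$
|\tilde m_k-m_k^0|+|\tilde v_k|\le K\varepsilon,\qquad e^{-\kappa(\tilde\xi_{k+1}-\tilde\xi_k)}\le K\varepsilon^2e^{-\sigma\tau}.
$$

**(A3)** The initial datum is $u(0)=\sum_kR(\tilde p_k(0))+w_0$, where

$$
\|w_0\|\le h,\qquad \varepsilon^2L\le h\le K\varepsilon,\qquad |\langle w_0,i\partial_cR(\tilde p_k(0))\rangle|\le K\varepsilon^2 .
$$

It is important to allow $h\sim\varepsilon$. The sech-shaped data of [6] differ from true solitons by this amount, so terms quadratic in the radiation are as large as the forces.

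The error will be measured by

$$
\rho=\varepsilon L+\frac{h^2}{\varepsilon^2L},\qquad 
\Lambda=\begin{cases}Ce^{C\tau},&\sigma=0,\\ C(1+\tau)^C,&\sigma>0.\end{cases}
$$

All constants depend only on $N,K,\mathcal K$. The constant in $\Lambda$ may increase from line to line.

## 3. Derivation of the Chain and Control of the Remainder

We use the symplectic decomposition of [12, 9] and localized masses and momenta as in [13]. A single identity, (11) below, controls both the radiation and its back-reaction on the solitons. We may assume $u(0)\in H^2$, since the general case follows by continuous dependence on the data.

**Decomposition.** Multiply $u_j$ by $e^{-i\kappa_j^2t/2}$ and shift the phases accordingly. Then $i\dot u=S'(u)$, with the conserved functional $S=H+\frac12\sum_j\kappa_j^2\int|u_j|^2$. A single soliton satisfies

$$
S'(R)=i\sum_aX_a\partial_aR,\qquad X_\xi=v,\qquad X_{\varphi_j}=\omega_j(m)+\tfrac12v^2-\tfrac12\kappa_j^2 .\tag{7}
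$$

Put $Q_{\varphi_j}=m_j$ and $Q_\xi=-|m|v$. Direct computation gives $\langle i\partial_cR,\partial_aR\rangle=\partial_cQ_a$. Hence the $6\times6$ matrix $\langle i\partial_cR,\partial_{c'}R\rangle$ is invertible. By the implicit function theorem we can write

$$
u=Z+w,\qquad Z=\sum_kR_k,\qquad R_k=R(p_k(t)),\qquad\langle w,i\partial_cR_k\rangle=0,
$$

as long as $w$ is small and the solitons are far apart. By (A3), $|p(0)-\tilde p(0)|\lesssim\varepsilon^2$ and $\|w(0)\|\lesssim h$.

Define

$$
y_1=\max_k\big(|\xi_k-\tilde\xi_k|+|\varphi_k-\tilde\varphi_k|\big),\qquad 
y_2=\varepsilon^{-1}\max_k\big(|m_k-\tilde m_k|+|v_k-\tilde v_k|\big),
$$

and set $\ell=L+\sigma\tau$ and $\eta=Ke^{2\kappa}\varepsilon^2e^{-\sigma\tau}$. Define $d$ by $\eta=e^{-\kappa d}$, so that $d\asymp\ell$. We work on a time interval where

$$
y_1\le1,\qquad y_2\le1,\qquad \ell\|w\|^2\le\varepsilon,\qquad\varepsilon\ell\le1 .\tag{8}
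$$

There $\xi_{k+1}-\xi_k\ge d$ and $|X_{a,k}|\lesssim\varepsilon$. Also $\ell\|w\|\le1$, $\ell^2\eta\lesssim\varepsilon$ and $\ell^4\eta\lesssim1$.

Let $\mathcal I=\sum_kF(R_k)-F(Z)$. Appendix B gives, for $l\neq k$,

$$
\begin{gathered}
\|\mathcal I\|_{L^2}\lesssim\eta,\qquad\|(F'(Z)-F'(R_k))\partial_cR_k\|_{L^2}\lesssim\ell\eta,\qquad|\langle i\partial_cR_l,\partial_{c'}R_k\rangle|\lesssim\ell^3\eta,\\
\langle\mathcal I,\partial_aR_k\rangle=\partial_{a_k}V+O(\varepsilon\ell\eta).
\end{gathered}\tag{9}
$$

**Modulation equations.** Let $b_k$ be the difference between $\dot p_k$ and the free motion (7). Then $\dot Z=X+W$, where

$$
X=\sum_{a,k}X_{a,k}\partial_aR_k,\qquad W=\sum_{c,k}b_{c,k}\partial_cR_k .
$$

We have $S'(Z)=iX+\mathcal I$. With $\mathcal N=F(Z+w)-F(Z)-F'(Z)w$, which is $O(\|w\|^2)$ in $L^2$, it follows that

$$
i\dot w=\mathcal I-iW+S''(Z)w-\mathcal N .
$$

Let $T=\partial_cR_k$. Differentiating $\langle w,iT\rangle=0$ in time gives

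$$
\langle\mathcal I-iW,T\rangle=\langle\mathcal N,T\rangle+\langle w,i\dot T-S''(Z)T\rangle .
$$

Differentiating (7) in the parameter $c$ gives

$$
i\dot T-S''(R_k)T=i\sum_{c'}b_{c',k}\,\partial_{c'}T-i\sum_a(\partial_cX_{a,k})\,\partial_aR_k .
$$

The last sum is orthogonal to $w$. By (9), therefore,

$$
\langle\mathcal I-iW,\partial_cR_k\rangle=\langle\mathcal N,\partial_cR_k\rangle+O\big((\ell\eta+|b|)\|w\|\big).\tag{10}
$$

The matrix acting on $b$ in (10) is invertible, so $|b|\lesssim\eta+\|w\|^2\lesssim\varepsilon/\ell$. The error in (10) is then $O(\mathcal E)$, where

$$
\mathcal E=\|w\|^2/\ell+\ell\eta\|w\| .
$$

**The quadratic term is almost a time derivative.** Let $\chi$ be a smooth cutoff, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Put $\chi_k=\chi((x-\xi_k)/d)$. Its first two $x$-derivatives are $O(1/\ell)$, and $\partial_t\chi_k$ and $\partial_t\chi_k'$ are $O(\varepsilon/\ell)$. Define the antisymmetric operators and the local charges

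$$
Y_{\varphi_j,k}=i\chi_k\Pi_j,\qquad Y_{\xi,k}=-\chi_k\partial_x-\tfrac12\chi_k',\qquad J_{a,k}=\tfrac12\langle w,-iY_{a,k}w\rangle .
$$

Then $|J_{a,k}|\lesssim\|w\|^2$. Dropping the indices, $\dot J=\langle i\dot w,Yw\rangle+O(\mathcal E)$.

The terms $\mathcal I-iW$ of $i\dot w$ contribute $O((\eta+|b|)\|w\|)=O(\mathcal E)$. The constant-coefficient linear terms contribute $O(\|w\|^2/\ell)$, because after integration by parts every remaining term contains $\chi_k'$ or $\chi_k''$.

For the cubic terms we use an identity valid for every $f$. The pairing $\langle F(f),Yf\rangle$ equals $0$ for $a=\varphi_j$, and equals $-\int\chi_k'G(f)\,dx$ for $a=\xi$. Put $f=Z+w$ and remove the terms of degree $0$ and $1$ in $w$. This gives

$$
\langle F(Z+w)-F(Z),Yw\rangle+\langle\mathcal N,YZ\rangle=O(\|w\|^2/\ell).
$$

By (P1), $\|Y_{a,k}Z-\partial_aR_k\|_{L^2}\lesssim1/\ell$. Hence $\dot J_{a,k}=\langle\mathcal N,\partial_aR_k\rangle+O(\mathcal E)$, and (10) becomes

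$$
\langle\mathcal I-iW,\partial_aR_k\rangle=\dot J_{a,k}+O(\mathcal E).\tag{11}
$$

Moreover $\langle iW,\partial_aR_k\rangle=\dot Q_{a,k}+O(|b|\ell^3\eta)$. With (9) we obtain the force law

$$
\frac d{dt}\big(Q_{a,k}+J_{a,k}\big)=\partial_{a_k}V+O(\varepsilon\ell\eta+\mathcal E).\tag{12}
$$

**Size of the radiation.** Since multiplication by $i$ is antisymmetric,

$$
\frac d{dt}S(Z)=\langle iX+\mathcal I,X+W\rangle=\langle\mathcal I-iW,X+W\rangle .
$$

Apply (11) to the part with $X$, and (10) to the part with $W$. The result is $\sum X_{a,k}\dot J_{a,k}+O(\varepsilon\mathcal E)$. Now $S(u)$ is conserved and $|\dot X_{a,k}|\lesssim|b|\lesssim\varepsilon/\ell$. So the functional

$$
\mathcal F=S(u)-S(Z)+\sum_{a,k}X_{a,k}J_{a,k}
$$

satisfies

$$
|\dot{\mathcal F}|\lesssim\frac\varepsilon\ell\|w\|^2+\varepsilon\ell\eta\|w\| .\tag{13}
$$

Since $\langle iX,w\rangle=0$, Taylor's formula gives

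$$
\mathcal F=\langle\mathcal I,w\rangle+\tfrac12\langle S''(Z)w,w\rangle+O(\|w\|^3+\varepsilon\|w\|^2).
$$

Take a partition $\sum_k\vartheta_k^2=1$, with $\vartheta_k=1$ for $|x-\xi_k|\le d/4$ and $|\vartheta_k'|\lesssim1/d$. As $\varepsilon\to0$,

$$
\langle S''(Z)w,w\rangle=\sum_k\langle S''(R_k)\vartheta_kw,\vartheta_kw\rangle+o(1)\|w\|^2,\qquad\langle\vartheta_kw,i\partial_cR_k\rangle=o(1)\|w\| .
$$

Up to symmetries and an $O(\varepsilon)$ error, $S''(R_k)$ is the operator in (P3). Hence $\langle S''(Z)w,w\rangle\gtrsim\|w\|^2$.

For large $C_1$, the quantity $\Phi=(\mathcal F+C_1\varepsilon^4)^{1/2}$ is therefore comparable to $\|w\|+\varepsilon^2$. By (13), $d\Phi/d\tau\lesssim\Phi/\ell+\ell\eta$. We also have $\Phi(0)\lesssim h$ and $\ell\eta\lesssim\varepsilon^2L\le h$. Gronwall's inequality yields

$$
\|w\|\le h\Lambda .\tag{14}
$$

**Comparison with the chain.** By (A1) and the bound on $b$, the parameters satisfy the left column of (6) up to $O(\varepsilon^2\Lambda)$.

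For the right column, integrate (12). By (14), its error term integrates to at most

$$
\big(\varepsilon^2L+h^2/(\varepsilon L)\big)\Lambda=\varepsilon\rho\Lambda .
$$

The terms $J_{a,k}$ and $(|m_k|-M_k)v_k$ are $O(\varepsilon^2\Lambda)$. The forces evaluated at $p$ and at $\tilde p$ differ by $O(\eta y_1)$. Thus

$$
y_1(\tau)\lesssim\rho\Lambda+\int_0^\tau y_2\,d\tau',\qquad y_2(\tau)\lesssim\rho\Lambda+\int_0^\tau e^{-\sigma\tau'}y_1\,d\tau' .
$$

For $\sigma=0$, Gronwall's inequality gives $y_1+y_2\le\rho\Lambda$. For $\sigma>0$, eliminate $y_2$ and apply the inequality to $y_1/(1+\tau)$. The kernel $(1+\tau)e^{-\sigma\tau}$ is integrable, so the same bound follows.

Finally, enlarge the constant in $\Lambda$. Since $\rho\geq\varepsilon L$, the condition $\rho\Lambda\le1$ then makes all four inequalities (8) strict. By continuity they hold for as long as this condition does. We have proved the following.

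**Theorem 1.** *Assume (A1)–(A3). There are $\varepsilon_0$ and $C$, depending only on $N,K,\mathcal K$, such that the following holds for $\varepsilon<\varepsilon_0$. At all times $t\in[0,t_*]$ with $\rho\Lambda\le1$, the solution of (1) is $u=\sum_kR(p_k)+w$, where $\|w\|_{H^1}\le h\Lambda$ and*

$$
|\xi_k-\tilde\xi_k|+|\varphi_k-\tilde\varphi_k|+\varepsilon^{-1}\big(|m_k-\tilde m_k|+|v_k-\tilde v_k|\big)\le\rho\Lambda .
$$

*In particular, $\|u-\sum_kR(\tilde p_k)\|_{H^1}\lesssim\rho\Lambda$.*

### 3.1. Polarization vectors – the Toda–rotor chain

We now make the coefficients explicit. Put $v_k=2\mu_k$, $\varphi_{1,k}=\delta_k+\beta_k$ and $\varphi_{2,k}=\delta_k-\beta_k$. Fix $\nu_0>0$. Let $\alpha$ lie in a compact subset of $(-1,\infty)$ and the $\theta_k$ in a compact subset of $(0,\pi/2)$. Suppose that initially

$$
|\nu_k-\nu_0|+|\mu_k|+|\alpha\cos2\theta_k|\le K\varepsilon .\tag{15}
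$$

This covers $\alpha=O(\varepsilon)$ with arbitrary polarizations, $\alpha$ of order one with $\theta_k-\pi/4=O(\varepsilon)$, and all intermediate cases.

Let $E(m)=H(U)$. By (4), $\omega_j=-\partial E/\partial m_j$. Appendix B shows that

$$
E=-\frac{|m|^3}{24}+\frac{\gamma(\alpha)}8|m|s^2+\alpha^2s^4E_1(\alpha,m),\tag{16}
$$

with $E_1$ smooth and $\gamma$ given by (3). The smooth functions $U$, $\lambda_j$ and $A_j$ agree with those of (5) when $\alpha s=0$. So they differ from them by $O(|\alpha s|)=O(\varepsilon)$.

After enlarging $K$, assumption (A1) therefore holds with

$$
\begin{gathered}
\kappa_j=2\nu_0,\qquad M_k=4\nu_0,\qquad(A_{1,k},A_{2,k})=4\nu_0(\cos\theta_k,\sin\theta_k),\\
B_k=\nu_0\begin{pmatrix}1&1\\1&1\end{pmatrix}-\gamma\nu_0\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\\
\Omega_{1,k},\ \Omega_{2,k}=4\nu_0\nu_k-2\nu_0^2-2\gamma\nu_0^2\cos^22\theta_k\mp4\gamma\nu_0^2\cos2\theta_k .
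\end{gathered}
$$

Here $\nu_k$ and $\theta_k$ are the initial values, which are also used in $\vec n_k$. Following [4, 6], introduce

$$
q_k=-2\nu_0\xi_k+k\ln4\nu_0^2-i(\delta_k+k\pi+2\nu_0^2t).
$$

Then $\bar z_{1,k}+\bar z_{2,k}=-16\nu_0g_k$ and $\bar z_{1,k}-\bar z_{2,k}=-16\nu_0\hat g_k$. Also $\ddot\delta_k=\nu_0\frac d{dt}|m_k|$ and $\ddot\beta_k=-\gamma\nu_0\dot s_k$. Substituting these in (6) gives exactly (2), with initial velocities

$$
\dot q_k(0)=-4\nu_0(\mu_k+i\nu_k)+2i\gamma\nu_0^2\cos^22\theta_k,\qquad\dot\beta_k(0)=-4\gamma\nu_0^2\cos2\theta_k .\tag{17}
$$

It remains to check (A3) for the datum used in [6],

$$
u(x,0)=\sum_k2\nu_k\,\mathrm{sech}\big(2\nu_k(x-\xi_k)\big)\,e^{i(2\mu_k(x-\xi_k)+\delta_k)}\,\vec n_k .\tag{18}
$$

For each soliton, $f=U^0-U$ is real, even and $O(\varepsilon)$ in the weighted norm of Appendix A. The masses of $U^0$ and $U$ agree, so $2\int U_jf_j=-\int f_j^2=O(\varepsilon^2)$. This bounds the pairings with $i\partial_aR_k$. The pairings with $i\partial_mR_k$ vanish because $f$ is real, and the one with $i\partial_vR_k$ vanishes by parity. Overlaps between different solitons are $O(\varepsilon^2)$. So (A3) holds with $h\asymp\varepsilon$.

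**Theorem 2.** *Assume (15), and let the solution of (2), (17) satisfy (A2). Then it approximates the solution of (1) in the sense of Theorem 1, uniformly in $\alpha$ on compact subsets of $(-1,\infty)$. If $u(0)$ is within $O(\varepsilon^2)$ of the sum of exact solitons, then $\rho\asymp\varepsilon|\ln\varepsilon|$. For the datum (18), $\rho\asymp1/|\ln\varepsilon|$.*

## 4. The Toda–Rotor Chain and the Asymptotic Regimes of the Trains

The substitution $\tau=\varepsilon t$, $q_k\mapsto q_k+2kL$ leaves (2) unchanged. So every solution of (2) on a compact interval produces a family satisfying (A2), and Theorem 2 applies on that whole interval once $\varepsilon$ is small.

A solution with bounded scaled velocities and forces for all $\tau\geq0$ satisfies (A2) with $\sigma=0$. It is followed up to $\tau=c\ln(1/\rho)$. This includes non-collapsing bound states.

**The free regime.** Suppose that at some time a solution of (6) satisfies, for all $k$ and some $r>0$,

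$$
v_{k+1}-v_k>2r,\qquad 4\sum_j|z_{j,k}|<r^2\min_lM_l .\tag{19}
$$

While $v_{k+1}-v_k\ge r$, each $|z_{j,k}|$ decays at least like $e^{-\kappa_jrt}$. Integrating (6) shows that each $v_k$ changes by less than $r/2$. Hence $v_{k+1}-v_k>r$ forever, and the velocities and masses converge exponentially.

Conversely, a global solution with strictly increasing limiting velocities eventually satisfies (19). The free regime is therefore open with respect to the data and the coefficients.

It is also nonempty for every $\alpha$ and $N$. Take $\theta_k=\pi/4$, $\nu_k=\nu_0$, equal $\beta_k$, and $\delta_{k+1}-\delta_k=\pi$. Then (2) reduces to the real Toda chain with free ends, whose limiting velocities are distinct [15].

In the free regime (A2) holds with $\sigma>0$ and $t_*=\infty$. Theorem 2 is then valid up to $\tau=\rho^{-c}$. At that time, for $c$ small, the velocities and masses of the true solitons equal the limiting values of the chain up to $o(\varepsilon)$.

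**Non-integrability.** When $\theta_k-\pi/4=O(\varepsilon)$, assumption (A1) lets us put $\theta_k=\pi/4$ in $g_k$ and $\hat g_k$. Rescale time so that $16\nu_0^2=1$, and write $q_k=x_k+i\psi_k$. Then (2) has the Hamiltonian

$$
\mathcal H=\frac12\sum_k\big(p_{x_k}^2-p_{\psi_k}^2+\gamma p_{\beta_k}^2\big)+\sum_{k<N}e^{x_{k+1}-x_k}\cos(\psi_{k+1}-\psi_k)\cos(\beta_{k+1}-\beta_k).\tag{20}
$$

We use the theorem of Morales-Ruiz and Ramis [16]. Suppose a complex analytic Hamiltonian system with $n$ degrees of freedom has $n$ independent commuting first integrals, meromorphic near a nonconstant phase curve $\Gamma$. Then the differential Galois group of the variational equation along $\Gamma$ has an abelian identity component. This group contains the monodromy group.

Put $c_k=k-\frac{N+1}2$, and note that $k(N-k)-(k-1)(N-k+1)=-2c_k$. It follows that (20) has the solution

$$
\psi_k=\beta_k=0,\qquad x_k=c_k\ln\mathrm{sech}^2t+\mathrm{const}_k,\qquad e^{x_{k+1}-x_k}=k(N-k)\,\mathrm{sech}^2t .\tag{21}
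$$

This is a symmetric train of the kind used in [7]. Its variational equation has solutions $\beta_k=c_kf(t)$ with $\ddot f=2\gamma\,\mathrm{sech}^2t\,f$. In the variable $y=\tanh t$ this is Legendre's equation

$$
\big((1-y^2)f_y\big)_y+\zeta(\zeta+1)f=0,\qquad\zeta(\zeta+1)=-2\gamma .\tag{22}
$$

By Appendix B, $\gamma>-1$, and $\gamma\neq0$ for $\alpha\ne0$. So for $\alpha\neq0$ the degree $\zeta$ is not an integer.

Both exponents of (22) at $y=\pm1$ are zero, so the two local monodromies are nontrivial and unipotent. Their fixed lines are spanned by $P_\zeta(y)$ and $P_\zeta(-y)$. These are independent, because

$$
P_\zeta(-y)=\frac{\sin\pi\zeta}\pi\ln(1-y)+O(1),\qquad y\to1 .\tag{23}
$$

The monodromy group of (22) is thus Zariski dense in $SL_2(\mathbb C)$, and so is its commutator subgroup.

The function $\ln(1-y^2)$ returns to its value along commutator loops. These loops therefore lift to closed loops on the phase curve of (21). Hence the monodromy group of the variational equation has no abelian subgroup of finite index, and the identity component of the Galois group is not abelian.

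**Theorem 3.** *For every $N\ge2$ and every $\alpha>-1$ with $\alpha\ne0$, the system (20) does not have $3N$ independent meromorphic first integrals in involution.*

Over the range $\alpha\geq-1$, the degree $\zeta$ is an integer exactly at $\alpha=0$ and $\alpha=-1$. These are the two integrable cases of (1).

## 5. Results and Discussion

We first compare with [6], whose small parameter is our $\varepsilon^2$. By (3), $\gamma=\frac23\alpha+O(\alpha^2)$. For small $\alpha$ we may drop the right side of the second equation in (2) and replace $\gamma$ by $\frac23\alpha$ in (17). By continuous dependence, this changes the scaled solution by $O(\alpha)$ on bounded intervals of $\tau$.

So under (15) the GCTC $\ddot q_k=16\nu_0^2(g_k-g_{k-1})$ is valid on such intervals, with error $O(\rho+|\alpha|)$, provided that

$$
\beta_k(t)=\beta_k(0)-\tfrac83\alpha\nu_0^2\cos(2\theta_k)\,t,\qquad
\dot q_k(0)=-4\nu_0(\mu_k+i\nu_k)+\tfrac43i\alpha\nu_0^2\cos^22\theta_k .\tag{24}
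$$

This proves the model of [6], with two corrections.

- The rotation rate given there, $-\frac23\alpha\cos2\theta_k$, lacks the factor $4\nu_0^2$.
- The last term of $\dot q_k(0)$ is absent there. It comes from the dependence of the cross-modulation energy on the amplitude.

For $\alpha\sim\varepsilon$, each correction changes the phases by an amount of order one during the interaction. The simulations in [6] use $\nu_0=\frac12$ and $\theta_k$ near $\pi/4$. There the first correction disappears and the second is small.

Uniform rotation fails for every fixed $\alpha\ne0$. Take scaled data for (20) with $\mathrm{Im}\,\hat g_1\neq0$. Then $\ddot\beta_1\ne0$. By Theorem 2, the phase $\beta_1$ of the true solution deviates from every linear function by an amount that does not tend to zero with $\varepsilon$.

Near the train (21) the effect is explicit. Let the train enter with constant phases $\beta_k=c_kf_-$. To first order in $f_-$ we have $f=f_-P_\zeta(-\tanh t)$. By (23), the train leaves with rotating polarizations:

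$$
\dot\beta_k(+\infty)=-\frac{2\sin\pi\zeta}{\pi}\,c_kf_- .
$$

The results have limits. They hold for long but finite times. They exclude strongly overlapping solitons, and solitons whose frequencies differ by much more than $\varepsilon$. For $\alpha$ of order one, we verified (P1)–(P3) only near $\theta=\pi/4$, although the proof of Theorem 1 applies to any smooth branch with these properties. Theorem 3 concerns the autonomous chain (20), not the time-dependent GCTC.

## Conclusions

Adiabatic trains of (1) are governed by the Toda–rotor chain for any number of solitons and any $\alpha>-1$, with the error bounds of Theorems 1 and 2. In (2) and (17), cross-modulation enters only through the constant (3). The GCTC, corrected as in (24), is the limit $\alpha\to0$. At finite $\alpha$ the polarizations respond to the interaction and the chain is not integrable.

## Appendix A. The single soliton

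Consider a point with $\alpha\cos2\theta=0$, and scale it to $2\nu=1$. Let

$$
L_-=-\partial_x^2+1-2\,\mathrm{sech}^2x,\qquad L_+=L_--4\,\mathrm{sech}^2x .
$$

We use two standard facts [14]. First, $L_-\ge0$, with kernel spanned by $\mathrm{sech}$. Second, on functions orthogonal to $\mathrm{sech}$ the form of $L_+$ is nonnegative, and vanishes only on multiples of $\mathrm{sech}'$.

Write $w=f+ig$, and split $f$ into its components $f_\parallel$ and $f_\perp$ along and across $(\cos\theta,\sin\theta)$. The form in (P3) equals

$$
(L_+f_\parallel,f_\parallel)+\big((L_-+4\alpha\,\mathrm{sech}^2)f_\perp,f_\perp\big)+(L_-g,g).
$$

The constraints $\int U_jf_j=0$ make both $f_\parallel$ and $f_\perp$ orthogonal to $\mathrm{sech}$. Also

$$
L_-+4\alpha\,\mathrm{sech}^2=L_++4(1+\alpha)\,\mathrm{sech}^2 .
$$

So for $\alpha>-1$, under these constraints, the part containing $f$ is nonnegative and vanishes only on multiples of $U'$.

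Now linearize (4) in $(U,\omega)$, on even functions in $H^2$ with weight $\cosh(3x/4)$. The linearization is Fredholm of index zero. Pairing a kernel element with itself shows that it is a multiple of $U'$, and hence zero by parity. The implicit function theorem gives a smooth local family. By local uniqueness these families fit together on a neighborhood $\mathcal O$, which we shrink so that $\lambda_1/\lambda_2$ is close to $1$.

The null directions of the form are $U'$ and $i\Pi_jU$. The remaining orthogonality conditions exclude them, since $\int xU\cdot U'\ne0$ and $2\int U_j\partial_{m_l}U_j=\delta_{jl}$. The essential spectrum is positive, so (P3) follows at the base point. It persists nearby by continuity.

Finally, (4) gives

$$
U_j(x)=\lambda_j^{-1}\int e^{-\lambda_j|x-y|}F_j(U(y))\,dy .
$$

Both $F(U)$ and $\partial_mF(U)$ are $O(e^{-9|y|/4})$. This formula and its derivatives give (P1). Then $F(U)=O(e^{-3\lambda_-|y|})$, and for $x>0$

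$$
U_j(x)-A_je^{-\lambda_jx}=-\frac2{\lambda_j}\int_x^\infty\sinh\big(\lambda_j(y-x)\big)F_j(U(y))\,dy=O(e^{-3\lambda_-x}),
$$

which is (P2).

## Appendix B. Overlap integrals and the constant $\gamma$

**Proof of (9).** Under (8), all decay rates are at least $\lambda_*=\kappa-C\varepsilon$, and $e^{-\lambda_*d}\lesssim\eta$. Put $e_k=e^{-\lambda_*|x-\xi_k|}$. Then $e_ke_l\le e^{-\lambda_*|\xi_k-\xi_l|}$ for $l\neq k$, and

$$
|\mathcal I|\lesssim\sum_{l\ne k}e_k^2e_l,\qquad|F'(Z)-F'(R_k)|\lesssim\sum_{l\ne k}e_l(e_l+e_k),\qquad|\partial_cR_k|\lesssim(1+|x-\xi_k|)e_k .
$$

The functions $\Delta^ne^{-\lambda_*\Delta}$ decrease for $\Delta\geq d$. The first line of (9) follows.

Next consider $\langle\mathcal I,\partial_aR_k\rangle$. Terms of $\mathcal I$ with at least two factors other than $R_k$ contribute $O(\ell\eta^2)$. Since $F'(R_k)$ is symmetric, the other terms give

$$
-\sum_{l\ne k}\langle R_l,\partial_aF(R_k)\rangle .
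$$

The summands with $|l-k|\ge2$ are $O(\eta^2)$.

Let $l=k+1$, $\Delta=\xi_l-\xi_k$ and $y=x-\xi_k$. The case $l=k-1$ is symmetric. Note that $|\partial_aF(R_k)|\lesssim e^{-3\lambda_*|y|}$. By (P2), replacing the profile of $R_l$ by $A_j(m_l)e^{\lambda_j(m_l)(y-\Delta)}$ costs $O(\Delta e^{-3\lambda_*\Delta})$. Changing the rates and amplitudes by $O(\varepsilon)$, and dropping the velocity phases, costs $O(\varepsilon\Delta e^{-\lambda_*\Delta})$.

The remaining integrals are

$$
\int e^{\lambda_jy}F_j(U)\,dy=\lambda_jA_j,\qquad\int e^{\lambda_jy}\partial_yF_j(U)\,dy=-\lambda_j^2A_j .
$$

Thus $\langle R_{k+1},\partial_aF(R_k)\rangle=\partial_{a_k}\sum_j\mathrm{Re}\,z_{j,k}+O(\varepsilon\ell\eta)$. This is the second line of (9).

**Proof of (16) and (3).** The energy $E$ is even in $s$ and homogeneous of degree three in $m$. It equals $-|m|^3/24$ when $\alpha s=0$. Define $\gamma$ by $\partial_s^2E|_{s=0}=\gamma|m|/4$. Since $U$ is a constrained critical point of $H$,

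$$
\partial_\alpha E\big|_{\alpha=0}=\tfrac12\int(U_1^2-U_2^2)^2dx=\tfrac1{12}|m|s^2 .
$$

So the remainder in (16) vanishes to fourth order at $s=0$ and to second order at $\alpha=0$. This proves (16).

Differentiate (4) along $m=(1+r,1-r)$ at $r=0$. By symmetry, $\partial_rU=(f,-f)^T$ and $\partial_r\omega=(-\gamma,\gamma)$. We obtain

$$
(L_-+4\alpha\,\mathrm{sech}^2)f=\sqrt2\,\gamma\,\mathrm{sech},\qquad\sqrt2\int f\,\mathrm{sech}\,dx=1 .
$$

The functions $f_n=\mathrm{sech}\,x\,P_n'(\tanh x)$, $n\ge1$, form an orthogonal basis of $H^1$. They satisfy

$$
(1-\partial_x^2)f_n=n(n+1)\,\mathrm{sech}^2f_n,\qquad\int\mathrm{sech}^2f_n^2=\frac{2n(n+1)}{2n+1},\qquad\int\mathrm{sech}\,f_n=1-(-1)^n .
$$

Expanding $f$ in this basis gives (3) for $\alpha\ne0$.

Each term of (3) is strictly decreasing in $\alpha$ on $[-1,0)$ and is positive for $\alpha>0$. At $\alpha=-1$ the series telescopes:

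$$
\frac1{\gamma(-1)}=\frac23\sum_{n\ \mathrm{odd}}\Big(\frac1{n-2}-\frac1n+\frac1{n+3}-\frac1{n+1}\Big)=-1 .
$$

Hence $-1<\gamma<0$ for $-1<\alpha<0$, and $\gamma>0$ for $\alpha>0$. For example, $\gamma(\frac12)=3/\pi^2$.
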